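\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\qm{c_*}
\def\lra{\leftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kesten's incipient infinite cluster from quasi-multiplicativity alone:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu and Sapozhnikov constructed Kesten's incipient infinite cluster on graphs of bounded degree
for which the infinite open cluster is unique and crossing probabilities are quasi-multiplicative.
We give a short proof of their theorem. It uses one exploration in one annulus,
with no iteration over scales and no contraction theorem for positive matrices.
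It also shows that the uniqueness assumption can be dropped.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected infinite graph of bounded degree, $V$ is its set of vertices and $\rho$ is its graph distance.
Balls, spheres and annuli around $v\in V$ are denoted by
\[
B(v,n)=\{x:\rho(v,x)\leq n\},\quad S(v,n)=\{x:\rho(v,x)=n\},\quad A(v,m,n)=\{x:m\leq\rho(v,x)\leq n\}.
\]
Under $\P_p$, the edges of $G$ are open independently with probability $p$.
For $X,Y,Z\subseteq V$, the event $\{X\lra Y\text{ in }Z\}$ occurs if some open path from $X$ to $Y$ has all its vertices in $Z$.
We drop ``in $Z$'' when $Z=V$ and identify $x$ with $\{x\}$.
We fix a vertex $w$, write $C(w)$ for its open cluster, and set
\[
\theta(p)=\P_p[|C(w)|=\infty],\qquad p_c=\inf\{p:\theta(p)>0\}.
\]
Since the degrees are bounded, $p_c>0$.

\medskip

There are two natural ways to condition critical percolation on $C(w)$ being infinite. For an event $E$ that depends on finitely many edges
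(a cylinder event), they lead to the limits
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}\P_{p_c}[E\mid w\lra S(w,n)]\qquad\text{and}\qquad\lim_{p\searrow p_c}\P_p[E\mid |C(w)|=\infty].
\end{equation}
Kesten \cite{Kesten} showed that on $\Z^2$ and similar lattices both exist and agree.
The measure they define is the {\it incipient infinite cluster} (IIC).
He decomposed the configuration along open circuits in many annuli, approximated the probabilities in \eqref{eq:limits} by
ratios of long products of positive matrices, and applied Hopf's contraction theorem \cite{Hopf}.
In the plane there are now also proofs by coupling, due to Garban, Pete and Schramm \cite{GPS} and to Hillairet \cite{Hillairet}.
The latter is very short, but both rely on planarity.
In high dimensions, the IIC was constructed by lace expansion in \cite{HJ,HHH}, and by Kesten's matrix scheme in \cite{CCHS}.

For general graphs, Basu and Sapozhnikov \cite[Theorem~1.1]{BS} carried out Kesten's scheme with unique crossing clusters of annuli in place of circuits.
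Their work in turn inspired the construction of the IIC for the metric graph Gaussian free field by Cai and Ding \cite{CD}.
They made the following two assumptions, in which $v\in V$ and $\delta\in[0,1-p_c]$ are fixed.

\begin{itemize}
\item[{\bf (A1)}] For every $p$, the number of infinite open clusters is $\P_p$-almost surely $0$ or $1$.
\item[{\bf (A2)}] There is a constant $\qm>0$ such that
\[
\P_p[X\lra Y\text{ in }Z]\geq\qm\,\P_p[X\lra S(v,2m)\text{ in }Z]\;\P_p[Y\lra S(v,2m)\text{ in }Z]
\]
whenever $p\in[p_c,p_c+\delta]$, $m\geq1$ is an integer, $Z\supseteq A(v,m,4m)$ is finite and connected,
$X\subseteq Z\cap B(v,m)$ and $Y\subseteq Z\setminus B(v,4m)$.
\end{itemize}

The purpose of this note is to give a simpler proof of their theorem. The proof does not use (A1), so we state the result without it.

\begin{theorem}\label{thm:IIC}
Let $G$ satisfy (A2) for some $v\in V$ and $\delta\geq0$. Then for every $w\in V$ and every cylinder event $E$, the first limit in \eqref{eq:limits} exists.
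If $\delta>0$, then the second limit exists as well and equals the first.
\end{theorem}

\paragraph{Comments on the assumptions:}
\begin{enumerate}
\item
The cases $\delta>0$ and $\delta=0$ contain, respectively, the first and the second assertion of \cite[Theorem~1.1]{BS}.
\item
In \cite{BS}, (A1) makes a second crossing cluster of a wide annulus unlikely, uniformly in $p$.
We need this only for one annulus at a time and only as $p\searrow p_c$.
If $\theta(p_c)=0$, it follows from the BK inequality, and if $\theta(p_c)>0$, the theorem is elementary.
(Aizenman \cite{Aizenman} already remarked that if $\theta(p_c)=0$, then the limiting measures have exactly one infinite cluster.)
\item
Assumption (A2) is verified for the slabs $\Z^2\times\{0,\ldots,k\}^{d-2}$ in \cite[Section~3]{BS}, and it is conjectured in that paper for $\Z^d$ with $d<6$.
We do not address its validity here.
\end{enumerate}

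Here is an outline of the proof. We consider at once all conditionings of the form $\{w\lra Y\text{ in }Z\}$ with $Y$ and $V\setminus Z$ outside $B(v,r)$.
Let $\alpha_r$ and $\beta_r$ be the infimum and the supremum of the resulting probabilities of $E$.
They are monotone in $r$, and we must show that their limits $\alpha$ and $\beta$ agree.
We take one wide annulus around $B(v,r)$ and explore in it the clusters of a sphere in the {\it middle}.
With high conditional probability, this splits a long connection from $w$ into independent inner and outer connections.
The inner one is again a conditioning of the above form, so it gives $E$ probability at least $\alpha_r$.
After subtracting $\alpha_r$ we are thus left with an average of non-negative numbers.
By (A2), its weights are the same, up to the factor $\qm$, for all distant conditionings. This gives
$\qm^2(\beta-\alpha_r)\leq\alpha-\alpha_r$, and it remains to let $r\to\infty$.

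Decoupling along a unique crossing cluster and the two-sided form \eqref{eq:factor} of (A2) are taken from \cite{BS}.
Subtracting an infimum before applying an up-to-constants comparison is the classical way to control oscillations by a Harnack inequality;
see, e.g., \cite{Moser,Aikawa}.
The exploration from the middle is what makes this device applicable here.
It replaces the separate outward and inward explorations of \cite{BS}, and the matrix products, the cross-ratio estimate and Hopf's theorem are no longer needed.

\section{Proof of Theorem~\ref{thm:IIC}}

We use two standard results; see \cite[Theorems~2.4 and 2.12]{Grimmett}. For increasing cylinder events $H$ and $H'$,
\[
\P_p[H\circ H']\leq\P_p[H]\,\P_p[H']\leq\P_p[H\cap H'],
\]
where $H\circ H'$ is the event that $H$ and $H'$ are witnessed by disjoint sets of open edges.
These are the BK and the FKG inequality, respectively. We also note that for any probability measure $\mu$ and any event $F$ with $\mu[F]>0$,
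\begin{equation}\label{eq:cond}
\big|\mu[E]-\mu[E\mid F]\big|\leq\mu[F^c].
\end{equation}

Suppose first that $\theta(p_c)>0$. For $p\geq p_c$, \eqref{eq:cond} and $\theta(p)\geq\theta(p_c)$ give
\[
\big|\P_p[E\mid w\lra S(w,n)]-\P_p[E\mid|C(w)|=\infty]\big|\leq1-\frac{\theta(p_c)}{\P_p[w\lra S(w,n)]}.
\]
Taking $p=p_c$ and $n\to\infty$ shows that the first limit exists.
Letting first $p\searrow p_c$ and then $n\to\infty$ shows that the second one exists and is the same,
because probabilities of cylinder events are polynomials in $p$.

From now on $\theta(p_c)=0$. Write $B_n=B(v,n)$ and $S_n=S(v,n)$. As $G$ is connected, all open clusters are $\P_{p_c}$-almost surely finite, so
\begin{equation}\label{eq:finite}
\lim_{n\to\infty}\P_{p_c}[S_k\lra S_n]=0\qquad\text{for every }k.
\end{equation}

Fix $r_0\geq1$ such that $B_{r_0}$ contains $w$ and all the edges on which $E$ depends.
For $n\geq r_0$, let $\mathcal T_n$ be the set of triples $T=(p,Y,Z)$ such that
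\[
p\in[p_c,p_c+\delta/n],\qquad Z\supseteq B_n\text{ is finite},\qquad Y\subseteq Z\setminus B_n,
\]
and the event $H_T=\{w\lra Y\text{ in }Z\}$ has positive $\P_p$-probability. Put
\[
\mu_T=\P_p[\,\cdot\mid H_T],\qquad\alpha_n=\inf_{T\in\mathcal T_n}\mu_T[E],\qquad\beta_n=\sup_{T\in\mathcal T_n}\mu_T[E].
\]
The sets $\mathcal T_n$ decrease, so $\alpha_n\nearrow\alpha$ and $\beta_n\searrow\beta$ for some $\alpha\leq\beta$.
If $p\in[p_c,p_c+\delta/n]$ and $k>n+r_0$, then $(p,S(w,k),B(w,k))\in\mathcal T_n$. Hence $\P_p[E\mid w\lra S(w,k)]$ lies in $[\alpha_n,\beta_n]$.
If moreover $p>p_c$, then so does its limit as $k\to\infty$, which is $\P_p[E\mid|C(w)|=\infty]$.
Both claims of the theorem therefore follow from $\alpha=\beta$. We will prove that
\begin{equation}\label{eq:main}
\qm^2\,(\beta-\alpha_r)\leq\alpha-\alpha_r\qquad\text{for all }r\geq r_0,
\end{equation}
which gives $\alpha=\beta$ on letting $r\to\infty$. Fix $r\geq r_0$ and $\varepsilon\in(0,1)$.

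\paragraph{Step 1: Choice of the annulus.}
Let $N_1=r+2<N_2<N_3$ and $A=A(v,N_1,N_3)$. By a cluster of $A$ we mean an open cluster of the configuration restricted to $A$. Consider the event
\[
F=\{\text{at most one cluster of $A$ meets both $S_{N_2}$ and $S_{N_1}\cup S_{N_3}$}\}.
\]
We claim that $N_2$ and $N_3$ can be chosen so that
\begin{equation}\label{eq:F}
\mu_T[F^c]\leq\varepsilon\qquad\text{for all large $n$ and all }T\in\mathcal T_n.
\end{equation}

Let $n>N_3$ and $T=(p,Y,Z)\in\mathcal T_n$. On $H_T$ there is an open path from $Y$ to $w$ in $Z$, and it passes through a cluster of $A$ that meets all three spheres.
If $F$ fails, then for some $i\in\{1,2\}$ at least two clusters of $A$ meet both $S_{N_i}$ and $S_{N_{i+1}}$.
Follow the path from $Y$ until it first touches any cluster with this property, and continue inside that cluster to $S_{N_i}$.
The new path avoids the other such clusters, so $\{Y\lra S_{N_i}\text{ in }Z\}\circ\{S_{N_i}\lra S_{N_{i+1}}\}$ occurs.
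On the other hand, if $Y\lra S_{N_i}$ in $Z$ and a fixed spanning tree of $B_{N_i}$ is open, then $H_T$ occurs.
By the BK and FKG inequalities,
\[
\mu_T[F^c]\leq\sum_{i=1}^2\frac{\P_p[Y\lra S_{N_i}\text{ in }Z]}{\P_p[H_T]}\,\P_p[S_{N_i}\lra S_{N_{i+1}}]
\leq\sum_{i=1}^2p^{-|B_{N_i}|}\,\P_p[S_{N_i}\lra S_{N_{i+1}}].
\]
Using \eqref{eq:finite}, choose $N_2$ and then $N_3$ so that the last sum is less than $\varepsilon$ at $p=p_c$.
The sum is continuous in $p$, and \eqref{eq:F} follows.

\paragraph{Step 2: Exploration from the middle sphere.}
Reveal the set
\[
U=\{x\in A:x\lra S_{N_2}\text{ in }A\}\supseteq S_{N_2}
\]
and the states of all edges with an end-vertex in $U$. There are finitely many possible outcomes $\xi$.
We regard each of them as an event. It depends only on the edges that it reveals, and it determines whether $F$ occurs.
A vertex outside $U$ that is joined to $U$ by an open edge cannot be in $A$, so it is in $S_{r+1}$ or in $S_{N_3+1}$.
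Let $I_\xi\subseteq S_{r+1}$ and $X_\xi\subseteq S_{N_3+1}$ be the two sets of such vertices, and put
\[
H_\xi=\{w\lra I_\xi\text{ in }B_{N_2}\setminus U\},\qquad D_\xi=B_{N_2}\cup U.
\]
Let $n>N_3$ and $T=(p,Y,Z)\in\mathcal T_n$. For every outcome $\xi\subseteq F$,
\begin{equation}\label{eq:split}
\xi\cap H_T=\xi\cap H_\xi\cap\{X_\xi\lra Y\text{ in }Z\setminus D_\xi\}.
\end{equation}
Indeed, since $U\supseteq S_{N_2}$, an open path from $w$ to $Y$ in $Z$ visits $U$.
Its part before the first visit witnesses $H_\xi$, and its part after the last visit joins $X_\xi$ to $Y$ in $Z\setminus D_\xi$.
Conversely, on $F$ all the vertices of $I_\xi\cup X_\xi$ are attached by open edges to the same cluster of $A$, which links the two connections.

The three events on the right of \eqref{eq:split} depend on disjoint sets of edges, and this remains true with $E\cap H_\xi$ in place of $H_\xi$.
Summing over the outcomes $\xi\subseteq F$, we obtain for all large $n$ and $T\in\mathcal T_n$,
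\begin{equation}\label{eq:ratio}
\mu_T[E\mid F]-\alpha_r=\frac{\sum_\xi u'_p(\xi)\,\gamma_T(\xi)}{\sum_\xi u_p(\xi)\,\gamma_T(\xi)},
\end{equation}
where $\gamma_T(\xi)=\P_p[X_\xi\lra Y\text{ in }Z\setminus D_\xi]$ and
\[
u_p(\xi)=\P_p[\xi]\,\P_p[H_\xi],\qquad u'_p(\xi)=\P_p[\xi]\,\big(\P_p[E\cap H_\xi]-\alpha_r\,\P_p[H_\xi]\big).
\]
The denominator in \eqref{eq:ratio} equals $\P_p[H_T\cap F]$, which is positive by \eqref{eq:F}. The key observation is that
\begin{equation}\label{eq:positive}
u'_p(\xi)\geq0.
\end{equation}
This is trivial if $\P_p[H_\xi]=0$. Otherwise $(p,I_\xi,B_{N_2}\setminus U)\in\mathcal T_r$, and it holds by the definition of $\alpha_r$.

\paragraph{Step 3: Comparison of the weights.}
Since (A2) is assumed only for connected sets, we need the following fact, which is proved at the end of the section.

\begin{lemma}\label{l:connected}
For every $N\geq 1$ there is $m>N$ such that, for all large $n$, the annulus $A(v,m,4m)$ lies in one connected component of $B_n\setminus B_N$.
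\end{lemma}

Fix such an $m$ for $N=N_3$. Let $n\geq4m$ be large and $T=(p,Y,Z)\in\mathcal T_n$. Define
\[
a_p(\xi)=\P_p[X_\xi\lra S_{2m}\text{ in }Z\setminus D_\xi],\qquad b_T=\P_p[Y\lra S_{2m}\text{ in }Z\setminus D_\xi].
\]
Paths may be stopped at their first visit to $S_{2m}$. Hence $a_p(\xi)$ does not depend on $Z$, and $b_T$ does not depend on $\xi$.
As $D_\xi\subseteq B_{N_3}$, the annulus $A(v,m,4m)$ lies in one component $W$ of $Z\setminus D_\xi$,
and $W$ contains every path in $Z\setminus D_\xi$ that meets $S_{2m}$.
Thus (A2), applied to $X_\xi\cap W$, $Y\cap W$ and $W$, gives the first inequality in
\begin{equation}\label{eq:factor}
\qm\,a_p(\xi)\,b_T\leq\gamma_T(\xi)\leq a_p(\xi)\,b_T.
\end{equation}
The second one follows from the BK inequality, since any path from $X_\xi$ to $Y$ meets $S_{2m}$.

By \eqref{eq:positive}, we may insert \eqref{eq:factor} into \eqref{eq:ratio} term by term. The factor $b_T$ cancels, and we get
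\begin{equation}\label{eq:harnack}
\qm\,\Phi(p)\leq\mu_T[E\mid F]-\alpha_r\leq\qm^{-1}\,\Phi(p),\qquad\text{where}\quad
\Phi(p)=\frac{\sum_\xi u'_p(\xi)\,a_p(\xi)}{\sum_\xi u_p(\xi)\,a_p(\xi)}.
\end{equation}
The function $\Phi$ is a ratio of two polynomials that do not depend on $n$, $Y$ or $Z$.
By \eqref{eq:factor}, its denominator is positive whenever that of \eqref{eq:ratio} is, in particular at $p=p_c$. So $\Phi$ is continuous at $p_c$.
By \eqref{eq:cond} and \eqref{eq:F}, $\mu_T[E\mid F]$ is within $\varepsilon$ of $\mu_T[E]$.
Taking the infimum and the supremum over $T\in\mathcal T_n$ in \eqref{eq:harnack} and letting $n\to\infty$, we conclude that
\[
\qm^2\,(\beta-\alpha_r-\varepsilon)\leq\qm\,\Phi(p_c)\leq\alpha-\alpha_r+\varepsilon.
\]
As $\varepsilon$ was arbitrary, this proves \eqref{eq:main} and Theorem~\ref{thm:IIC}. \qed

\begin{proof}[Proof of Lemma~\ref{l:connected}]
Each component of $V\setminus B_N$ meets $S_{N+1}$, so there are finitely many of them.
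Using \eqref{eq:finite}, take $m>N$ so large that the finite components lie in $B_{m-1}$ and $\P_{p_c}[S_N\lra S_m]<\qm$.
It suffices to show that only one component is infinite.
The vertices of $A(v,m,4m)$ are then joined to each other by finitely many paths outside $B_N$, and these lie in $B_n$ for large $n$.

Suppose that $K$ and $K'$ are distinct infinite components. Both meet $S_k$ for every $k>N$. Let
\[
q=\P_{p_c}[K\cap S_m\lra S_{2m}],\qquad q'=\P_{p_c}[K'\cap S_m\lra S_{2m}].
\]
By symmetry we may assume that $q\geq q'>0$.
Take $X=K\cap S_m$, $Y=K'\cap S_{5m}$ and $Z=B_{5m}$, and put $b=\P_{p_c}[Y\lra S_{2m}\text{ in }Z]>0$.
A self-avoiding path from $Y$ to $X$ must visit $S_N$, and it stays in $K'$ until it does.
Its first visits to $S_{2m}$, $S_m$ and $S_N$ mark off three edge-disjoint pieces. By (A2) and the BK inequality,
\[
\qm\,q\,b\leq\P_{p_c}[X\lra Y\text{ in }Z]\leq b\,q'\,\P_{p_c}[S_m\lra S_N]<\qm\,q\,b,
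\]
which is a contradiction.
\end{proof}

\begin{remark}
The equality $\alpha=\beta$ says that $\mu_{T_n}[E]$ has the same limit for every sequence $T_n\in\mathcal T_n$.
Thus one may condition on a connection to any distant set within any large finite domain, as observed in \cite[Remark~2.1]{BS},
and let $p\searrow p_c$ at the same time. The argument gives no rate of convergence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aikawa}
H. Aikawa (2001) Boundary Harnack principle and Martin boundary for a uniform domain.
{\it J. Math. Soc. Japan} {\bf 53(1)}, 119--145.

\bibitem{Aizenman}
M. Aizenman (1997) On the number of incipient spanning clusters.
{\it Nucl. Phys. B} {\bf 485}, 551--582.

\bibitem{BS}
D. Basu and A. Sapozhnikov (2017) Kesten's incipient infinite cluster and quasi-multiplicativity of crossing probabilities.
{\it Electron. Commun. Probab.} {\bf 22}, 1--12. Numbering as in arXiv:1603.06884.

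\bibitem{CD}
Z. Cai and J. Ding (2024) Incipient infinite clusters and volume growth for Gaussian free fields and loop soups on metric graphs.
arXiv:2412.05709.

\bibitem{CCHS}
S. Chatterjee, P. Chinmay, J. Hanson, and P. Sosoe (2025)
Robust construction of the incipient infinite cluster in high dimensional critical percolation.
arXiv:2502.10882.

\bibitem{GPS}
C. Garban, G. Pete, and O. Schramm (2013) Pivotal, cluster, and interface measures for critical planar percolation.
{\it J. Amer. Math. Soc.} {\bf 26(4)}, 939--1024.

\bibitem{Grimmett}
G. Grimmett (1999) {\it Percolation}. Second edition, Springer-Verlag, Berlin.

\bibitem{HHH}
M. Heydenreich, R. van der Hofstad, and T. Hulshof (2014) High-dimensional incipient infinite clusters revisited.
{\it J. Stat. Phys.} {\bf 155}, 966--1025.

\bibitem{Hillairet}
M. Hillairet (2025) Short, quantitative construction of the IIC in planar percolation.
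arXiv:2509.18852.

\bibitem{HJ}
R. van der Hofstad and A. J\'arai (2004) The incipient infinite cluster for high-dimensional unoriented percolation.
{\it J. Stat. Phys.} {\bf 114}, 625--663.

\bibitem{Hopf}
E. Hopf (1963) An inequality for positive linear integral operators.
{\it J. Math. Mech.} {\bf 12}, 683--692.

\bibitem{Kesten}
H. Kesten (1986) The incipient infinite cluster in two-dimensional percolation.
{\it Probab. Th. Rel. Fields} {\bf 73}, 369--394.

\bibitem{Moser}
J. Moser (1961) On Harnack's theorem for elliptic differential equations.
{\it Comm. Pure Appl. Math.} {\bf 14}, 577--591.

\end{thebibliography}
\end{document}
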